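# A short entropy proof of the uniform-in-time robustness of the Wonham filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chigansky and van Handel proved that the Wonham filter of a mixing Markov chain is robust, uniformly in time, to errors in the initial law, the transition rates and the observation function. We prove their theorem in full by applying Itô's formula to the relative entropy of the true filter with respect to the misspecified one. The drift is bounded by completing a square and using $\log x\le x-1$. No filter stability theorem, Malliavin calculus, local times or moment estimates are needed. The proof gives explicit constants and a mean-square bound that is quadratic in the parameter errors, which is the optimal order.

## 1. Setting and results

Let $X$ be a Markov chain on $\{1,\dots,d\}$, $d\ge2$, with intensity matrix $\Lambda=(\lambda_{ij})$ and initial law $\nu$. It is observed through
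$$Y_t=\int_0^t h_{X_s}\,ds+B_t,$$
where $h\in\mathbb R^d$ and $B$ is a Wiener process independent of $X$. We write $^*$ for the transpose, $|\cdot|$ for the $\ell_1$ norm and $\|\cdot\|$ for the $\ell_2$ norm.

We take two textbook facts from filtering theory ([9]; [8, Chapters 7 and 9]). First, the conditional law $\pi_t$ of $X_t$ given $\mathcal F^Y_t=\sigma(Y_s:s\le t)$ solves the Wonham equation
$$d\pi_t=\Lambda^*\pi_t\,dt+(H-h^*\pi_t)\pi_t\,(dY_t-h^*\pi_t\,dt),\qquad \pi_0=\nu, \tag{1}$$
where $H=\operatorname{diag}h$. Second, the innovation $W_t=Y_t-\int_0^t h^*\pi_s\,ds$ is an $\mathcal F^Y_t$-Wiener process.

The misspecified filter is driven by the same $Y$, but uses another intensity matrix $\tilde\Lambda$, observation vector $\tilde h$ and initial law $\mu$. With $\tilde H=\operatorname{diag}\tilde h$, it solves
$$d\tilde\pi_t=\tilde\Lambda^*\tilde\pi_t\,dt+(\tilde H-\tilde h^*\tilde\pi_t)\tilde\pi_t\,(dY_t-\tilde h^*\tilde\pi_t\,dt),\qquad \tilde\pi_0=\mu. \tag{2}$$

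As in [3], we assume
$$\nu_i,\mu_i>0\ \text{ for all } i,\qquad \lambda_{ij},\tilde\lambda_{ij}>0\ \text{ for all } i\ne j, \tag{A}$$
and set $|\tilde\Lambda^*-\Lambda^*|=\sup\{|(\tilde\Lambda^*-\Lambda^*)\tau|:\tau_i>0\ \forall i,\ |\tau|=1\}$. By convexity and continuity, this equals $\max_i\sum_j|\tilde\lambda_{ij}-\lambda_{ij}|$.

**Theorem 1** (Chigansky and van Handel [3, Theorem 1.1]). *Under (A),*
$$\sup_{t\ge0}\mathbf E\|\tilde\pi_t-\pi_t\|^2\le C_1|\mu-\nu|+C_2|\tilde h-h|+C_3|\tilde\Lambda^*-\Lambda^*|,$$
$$\limsup_{t\to\infty}\mathbf E\|\tilde\pi_t-\pi_t\|^2\le C_2|\tilde h-h|+C_3|\tilde\Lambda^*-\Lambda^*|,$$
*where $C_1,C_2,C_3$ are bounded on every compact set of parameters $(\nu,\Lambda,h,\mu,\tilde\Lambda,\tilde h)$ satisfying (A). In particular,*
$$\lim_{(\tilde h,\tilde\Lambda,\mu)\to(h,\Lambda,\nu)}\ \sup_{t\ge0}\mathbf E\|\tilde\pi_t-\pi_t\|=\lim_{(\tilde h,\tilde\Lambda)\to(h,\Lambda)}\ \limsup_{t\to\infty}\mathbf E\|\tilde\pi_t-\pi_t\|=0.$$

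We deduce this from a stronger estimate for the relative entropy $D(p\|q)=\sum_i p_i\log(p_i/q_i)\ge0$.

**Theorem 2.** *Assume (A) and put*
$$\alpha=\tfrac12\min_{i\ne j}\min(\lambda_{ij},\tilde\lambda_{ij}),\qquad \gamma=\alpha d,\qquad \varepsilon=\max_i\Big[\tfrac12(h_i-\tilde h_i)^2+\frac1\alpha\sum_{j:\,j\ne i}(\lambda_{ij}-\tilde\lambda_{ij})^2\Big].$$
*Then for all $t\ge0$,*
$$\mathbf E\,D(\pi_t\|\tilde\pi_t)\le e^{-\gamma t}D(\nu\|\mu)+\frac{\varepsilon}{\gamma}\,(1-e^{-\gamma t}). \tag{3}$$

## 2. Earlier work and what is new

**Earlier proofs.** The original proof [3] writes $\pi_t-\tilde\pi_t$ as an integral involving the first and second derivatives of the filter's stochastic flow. It bounds these derivatives using a filter stability estimate, and proves a time-uniform bound on $\mathbf E(1/\min_i\pi_t^i)$. When $\tilde h\ne h$, an anticipating stochastic integral appears and is handled by Malliavin calculus.

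The simplest earlier approach that I know is that of Cohen and Fausti [5], which avoids Malliavin calculus. They first prove that the filter contracts pathwise in Hilbert's projective metric. They then bound the error of approximate filters in that metric and recover a version of the robustness theorem. Their general error bound contains reciprocals of the filter's coordinates and, when the diffusion terms do not match, local times. Both need further estimates. Their results also give pathwise information, which is not part of Theorem 1 and is not obtained here.

In discrete time, González, Akyildiz, Crisan and Míguez [6] give recent total variation bounds for misspecified dynamics with a correct observation model.

**Ideas used here.** The use of relative entropy in filtering is well established.

- Clark, Ocone and Coumarbatch [4] showed that $D(\pi_t\|\tilde\pi_t)$ is a supermartingale when only the initial law is wrong. See [7] for Itô computations of divergences in that setting.
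- Boyen and Koller [1] bounded the error of discrete-time approximate filters by showing that mixing transitions contract relative entropy, while conditioning does not increase it on average. Our proof follows this principle. See [2] for a related bound for factored filtering of continuous-time chains.
- Splitting off a common part of the transition rates, as in Step 2 below, is Doeblin's classical device.

**What is new.** The contribution is a direct proof of Theorem 1, with all three parameters misspecified, through estimate (3). To my knowledge, neither has appeared before. The difficulties of the earlier proofs do not arise, for three reasons.

1. Relative entropy is a smooth function of the current values of the two filters. Hence there are no anticipating integrals or local times, and the error in $h$ enters as an exact square.
2. Forgetting comes from the one-line identity (8), so no separate stability theorem is needed.
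3. The drift bound is uniform over the open simplex, so we never estimate how close the filters come to its boundary.

## 3. Proof of Theorem 2

### Step 0. The filters stay in the open simplex

This is standard (compare [3, Section 2]), but we include the argument. Let $\rho$ solve the linear equation $d\rho=\tilde\Lambda^*\rho\,dt+\tilde H\rho\,dY$ with $\rho(0)=\mu$. Put $Z_i(t)=\exp\big(\tilde h_iY_t+(\tilde\lambda_{ii}-\tfrac12\tilde h_i^2)t\big)$. Then
$$d(\rho_i/Z_i)=Z_i^{-1}\sum_{j:\,j\ne i}\tilde\lambda_{ji}\rho_j\,dt .$$
Up to the first time a coordinate of $\rho$ vanishes, the right side is nonnegative, so $\rho_i\ge\mu_iZ_i>0$ for every $i$. By continuity, that time is infinite.

By Itô's quotient rule, $\rho/|\rho|$ solves (2). It is the only solution, because the coefficients of (2) are locally Lipschitz. Thus, almost surely, $\tilde\pi_t$ is a strictly positive probability vector for all $t$. The same argument applies to $\pi_t$.

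### Step 1. The drift of the relative entropy

Suppress $t$, write $p=\pi_t$, $q=\tilde\pi_t$, $V=D(p\|q)$, and set
$$f_i=p_i/q_i,\qquad u_i=h_i-h^*p,\qquad v_i=\tilde h_i-\tilde h^*q,\qquad m=h^*p-\tilde h^*q .$$
Equations (1) and (2) become
$$dp_i=(\Lambda^*p)_i\,dt+p_iu_i\,dW,\qquad dq_i=(\tilde\Lambda^*q)_i\,dt+q_iv_i\,(dW+m\,dt).$$
The function $x\log(x/y)$ has gradient $(1+\log(x/y),\,-x/y)$ and Hessian form $(a,b)\mapsto x(a/x-b/y)^2$. Since $\sum_i dp_i=0$, Itô's formula gives
$$dV=\sum_i\Big[\log f_i\,dp_i-f_i\,dq_i+\tfrac12p_i(u_i-v_i)^2\,dt\Big]=(G+R)\,dt+dM. \tag{4}$$
Here $M=\int\sum_ip_i(u_i\log f_i-v_i)\,dW$ is a continuous local martingale, and
$$G=\sum_j\Big[(\Lambda^*p)_j\log f_j-(\tilde\Lambda^*q)_jf_j\Big],\qquad R=\sum_ip_i\Big[\tfrac12(u_i-v_i)^2-mv_i\Big].$$

Since $\sum_ip_iu_i=0$, we may replace $-mv_i$ by $m(u_i-v_i)$ in $R$. As $u_i-v_i+m=h_i-\tilde h_i$, completing the square gives
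$$R=\tfrac12\sum_ip_i(h_i-\tilde h_i)^2-\tfrac12m^2. \tag{5}$$

The rows of $\Lambda$ and $\tilde\Lambda$ sum to zero. Hence, with $r_{ij}=f_j/f_i$,
$$\begin{aligned}G&=\sum_{i\ne j}\Big[p_i\lambda_{ij}(\log f_j-\log f_i)-q_i\tilde\lambda_{ij}(f_j-f_i)\Big]\\&=\sum_{i\ne j}p_i\Big[\lambda_{ij}\log r_{ij}-\tilde\lambda_{ij}(r_{ij}-1)\Big],\end{aligned} \tag{6}$$
where the sums run over ordered pairs.

### Step 2. Bounding the drift

For $x,y,r>0$, two uses of $\log s\le s-1$ give
$$x\log r=x\log\frac{ry}{x}+x\log\frac xy\le(ry-x)+\Big(\frac{x^2}{y}-x\Big)=y(r-1)+\frac{(x-y)^2}{y}.$$
Apply this with $x=\lambda_{ij}-\alpha$ and $y=\tilde\lambda_{ij}-\alpha$, both of which are at least $\alpha$. Writing $\varphi(r)=r-1-\log r\ge0$, we obtain
$$\lambda_{ij}\log r-\tilde\lambda_{ij}(r-1)\le-\alpha\varphi(r)+\frac{(\lambda_{ij}-\tilde\lambda_{ij})^2}{\alpha}. \tag{7}$$

Next, $\sum_ip_i/f_i=1$ and $\sum_ip_i\log f_i=V$. So for every $j$,
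$$\sum_ip_i\,\varphi(r_{ij})=f_j-1-\log f_j+V\ \ge\ V. \tag{8}$$
The term $i=j$ in this sum is zero, because $\varphi(1)=0$. Inserting (7) into (6) and summing (8) over $j$ therefore gives
$$G\le-\gamma V+\frac1\alpha\sum_ip_i\sum_{j:\,j\ne i}(\lambda_{ij}-\tilde\lambda_{ij})^2 .$$
Together with (5), this yields
$$G+R\le-\gamma V+\varepsilon. \tag{9}$$

### Step 3. Taking expectations

By (4) and (9),
$$e^{\gamma t}V_t\le D(\nu\|\mu)+\frac\varepsilon\gamma(e^{\gamma t}-1)+\int_0^te^{\gamma s}\,dM_s .$$
Choose stopping times $\tau_n\uparrow\infty$ such that the last integral, stopped at $\tau_n$, is a martingale. Then
$$\mathbf E\big[e^{\gamma(t\wedge\tau_n)}V_{t\wedge\tau_n}\big]\le D(\nu\|\mu)+\frac\varepsilon\gamma(e^{\gamma t}-1).$$
Since $V\ge0$, Fatou's lemma gives (3). ∎

## 4. Proof of Theorem 1

We use Pinsker's inequality $|p-q|^2\le2D(p\|q)$. To verify it for strictly positive probability vectors, let $g(s)=D(q+s(p-q)\,\|\,q)$ for $0\le s\le1$. Then $g(0)=g'(0)=0$, and by Cauchy–Schwarz,
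$$g''(s)=\sum_i\frac{(p_i-q_i)^2}{q_i+s(p_i-q_i)}\ge|p-q|^2 .$$
Integrating twice gives the inequality.

From $\log s\le s-1$ and the definition of $\varepsilon$,
$$D(\nu\|\mu)\le\sum_i\frac{(\nu_i-\mu_i)^2}{\mu_i}\le\frac{|\mu-\nu|^2}{\min_i\mu_i},\qquad \varepsilon\le\tfrac12|\tilde h-h|^2+\frac1\alpha|\tilde\Lambda^*-\Lambda^*|^2 .$$
Theorem 2 and Pinsker's inequality now give
$$\mathbf E|\tilde\pi_t-\pi_t|^2\le C_1^2e^{-\gamma t}|\mu-\nu|^2+C_2^2|\tilde h-h|^2+C_3^2|\tilde\Lambda^*-\Lambda^*|^2, \tag{10}$$
where
$$C_1=\sqrt{\frac{2}{\min_i\mu_i}},\qquad C_2=\frac1{\sqrt{\gamma}},\qquad C_3=\sqrt{\frac2{\alpha\gamma}} .$$
These constants are continuous functions of the parameters satisfying (A), so they are bounded on compact sets.

Every coordinate of $e=\tilde\pi_t-\pi_t$ lies in $[-1,1]$, so both $\|e\|^2$ and $\|e\|$ are at most $|e|$. Also $\mathbf E|e|\le(\mathbf E|e|^2)^{1/2}$. Taking square roots in (10), we get for $k=1,2$
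$$\mathbf E\|\tilde\pi_t-\pi_t\|^k\le C_1e^{-\gamma t/2}|\mu-\nu|+C_2|\tilde h-h|+C_3|\tilde\Lambda^*-\Lambda^*| .$$
The case $k=2$ gives the two inequalities of Theorem 1, and the case $k=1$ gives the two limits. ∎

## 5. Two complements

Neither is needed for Theorem 1.

**The quadratic order in (10) is optimal.** For the initial law, take $t=0$. For the other two parameters, let $d=2$, $\lambda_{12}=\lambda_{21}=1$, $h=0$ and $\nu=\mu=(\frac12,\frac12)$. Then $Y=B$ and $\pi_t=\nu$ for all $t$. Hence $|\tilde\pi_t-\pi_t|=|z_t|$, where $z=q_1-q_2$. Let $0<\delta<1$.

- If $\tilde h=0$, $\tilde\lambda_{12}=1-\delta$ and $\tilde\lambda_{21}=1+\delta$, then $\dot z=2(\delta-z)$. So $z_t^2\to\delta^2$.

- If $\tilde\Lambda=\Lambda$ and $\tilde h=(\delta,-\delta)$, then $dz=-2z\,dt+\delta(1-z^2)(dB-\delta z\,dt)$. Since $|z|\le1$, Itô's formula gives
$$\frac d{dt}\mathbf Ez^2=-4\,\mathbf Ez^2+\delta^2\,\mathbf E(1-4z^2+3z^4)\ge\delta^2-4(1+\delta^2)\,\mathbf Ez^2 .$$
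So $\liminf_{t\to\infty}\mathbf Ez_t^2\ge\delta^2/(4+4\delta^2)$. For comparison, Theorem 2 and Pinsker's inequality give $\mathbf Ez_t^2\le\delta^2$.

**Less mixing suffices.** Keep $\nu$ and $\mu$ strictly positive, but allow zero rates, provided that $\tilde\lambda_{ij}=0$ implies $\lambda_{ij}=0$ for $i\ne j$. Put $\alpha_j=\frac12\min_{i:\,i\ne j}\min(\lambda_{ij},\tilde\lambda_{ij})$, and suppose that some $\alpha_j$ is positive. This means that one state can be entered directly from every other state. Then (3) holds with
$$\gamma=\sum_j\alpha_j,\qquad \varepsilon=\max_i\Big[\tfrac12(h_i-\tilde h_i)^2+2\sum_{j:\,j\ne i,\ \tilde\lambda_{ij}>0}\frac{(\lambda_{ij}-\tilde\lambda_{ij})^2}{\tilde\lambda_{ij}}\Big].$$

Only Step 2 changes. A pair with $\tilde\lambda_{ij}=0$ contributes nothing to (6) and has $\alpha_j=0$. For every other pair, use the first inequality of Step 2 with $x=\lambda_{ij}-\alpha_j\ge0$ and $y=\tilde\lambda_{ij}-\alpha_j\ge\tilde\lambda_{ij}/2$. That inequality also holds for $x=0$, where it reads $0\le ry$. Multiplying (8) by $\alpha_j$ and summing over $j$ then gives (9) with the stated $\gamma$ and $\varepsilon$.

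## References

1. X. Boyen and D. Koller, Tractable inference for complex stochastic processes. *Proc. 14th Conference on Uncertainty in Artificial Intelligence* (1998), 33–42. arXiv:1301.7362.
2. E. B. Celikkaya, C. R. Shelton and W. Lam, Factored filtering of continuous-time systems. *Proc. 27th Conference on Uncertainty in Artificial Intelligence* (2011).
3. P. Chigansky and R. van Handel, Model robustness of finite state nonlinear filtering over the infinite time horizon. *Ann. Appl. Probab.* 17 (2007), 688–715. arXiv:math/0604295.
4. J. M. C. Clark, D. L. Ocone and C. Coumarbatch, Relative entropy and error bounds for filtering of Markov processes. *Math. Control Signals Systems* 12 (1999), 346–360.
5. S. N. Cohen and E. Fausti, Exponential contractions and robustness for approximate Wonham filters. arXiv:2305.02256 (2023).
6. F. González, Ö. D. Akyildiz, D. Crisan and J. Míguez, An operator-theoretic analysis of nonlinear filtering under model misspecification. arXiv:2607.11378 (2026).
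7. J. W. Kim, A. Taghvaei and P. G. Mehta, Divergence metrics in the study of Markov and hidden Markov processes. arXiv:2404.15779 (2024).
8. R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed. Springer, 2001.
9. W. M. Wonham, Some applications of stochastic differential equations to optimal nonlinear filtering. *J. Soc. Indust. Appl. Math. Ser. A Control* 2 (1965), 347–369.
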